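# A short counting proof of Stanley's conjecture for paving matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Merino, Noble, Ramírez-Ibáñez and Villarroel-Flores proved that the $h$-vector of every paving matroid is a pure O-sequence. We give a self-contained proof consisting of two double counts. It uses no induction, no classification of matroids and no previously known inequality for $h$-vectors.

## 1. Introduction

Let $M$ be a matroid of rank $r$ on $n$ elements, and let $f_i$ be the number of its independent sets of size $i$. The *$h$-vector* $(h_0,\dots,h_r)$ of $M$ is defined by

$$
\sum_{k=0}^{r}h_kt^k=\sum_{i=0}^{r}f_i\,t^i(1-t)^{r-i}. \tag{1}
$$

The matroid is *paving* if every set of fewer than $r$ elements is independent. A *coloop* is an element that lies in every basis.

A *multicomplex* is a finite nonempty set of monomials that is closed under taking divisors. It is *pure* if its maximal members under divisibility all have the same degree. A *pure O-sequence* lists the number of monomials of each degree in a pure multicomplex. As usual, trailing zeros are allowed.

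Stanley [8] conjectured that the $h$-vector of every matroid is a pure O-sequence. We give a new proof of the following case.

**Theorem** (Merino, Noble, Ramírez-Ibáñez and Villarroel-Flores [5]). *The $h$-vector of every paving matroid is a pure O-sequence.*

### Previous proofs

The paper [5] reduces the theorem to the inequality $h_r\ge f(r,n-r)$ for paving matroids without coloops. Here $f(r,d)$ is the least size of a set of degree-$r$ monomials in $d$ variables that contains a multiple of every monomial of degree $r-1$. It proves this inequality in two ways.

1. The first proof is a deletion–contraction induction, matched with a recursive bound on $f$. It treats ranks one and two separately. It also needs a classification, taken from [2], of the coloopless paving matroids in which every single-element deletion has a coloop, and then checks the three resulting cases.

2. The second proof quotes the Brown–Colbourn inequality [1], which gives $h_r\ge h_{r-1}-h_{r-2}+\cdots\pm h_0$ for connected matroids. It compares this alternating sum with $f$ by induction and treats the remaining cases separately.

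I know of no other proof of the full theorem. There are other proofs for classes that overlap the paving matroids: rank at most three and corank two [3], and rank at most four and uniform matroids [6]. The introduction of [6], from September 2026, surveys the conjecture, reports it open in general, and cites [5] for the paving case.

### What is new

The authors of [5] write that they first tried to bound $h_r$ and $f$ directly, but could not obtain good enough explicit bounds. We carry out that direct approach. The key observation is that a simple quantity lies between the two:

$$
f(r,n-r)\ \le\ \Big\lceil \frac{h_{r-1}}2\Big\rceil\ \le\ h_r .
$$

Each inequality follows from a short double count, and the same argument works in every positive rank and corank. From matroid theory we use only the independence axioms and the fact that adding an element to a basis creates a unique circuit [7, Chapter 1].

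The formulas (2) below and the reduction to covering monomials appear in [5, §3]. The weight modulo $d$ in Lemma 2 is the "standard colouring" of [5, §5.1], where its covering property is observed but is not used in either proof of the theorem. Graham and Sloane [4] used the same device for constant-weight codes. A related double count, for sparse paving matroids only, appears in [5, §4]. Everything we need from these sources is proved below.

## 2. The proof

If $r=0$, the $h$-vector is $(1)$, which is realized by the multicomplex $\{1\}$. So let $M$ be a paving matroid of rank $r\ge1$ on $n$ elements. Put $d=n-r$, and let $m_k=\binom{d+k-1}{k}$ be the number of monomials of degree $k$ in $x_1,\dots,x_d$. By the binomial theorem,

$$
\sum_{i=0}^{n}\binom ni t^i(1-t)^{r-i}=(1-t)^{-d}=\sum_{k\ge0}m_kt^k .
$$

Since $f_i=\binom ni$ for $i<r$, comparison with (1) gives $h_k=m_k$ for $k<r$ and $h_r=m_r-\big(\binom nr-f_r\big)$. As $m_r=\binom{n-1}{r}$, we obtain

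$$
h_k=m_k\quad(k<r),\qquad\qquad h_r=f_r-\binom{n-1}{r-1}\le m_r. \tag{2}
$$

**Lemma 1.** *Let $M$ be a paving matroid of rank $r\ge 1$ on $n$ elements.*

*(a) $M$ has at least $\binom{n-1}{r-1}$ bases.*

*(b) If $M$ has a coloop, then $h_r=0$.*

*(c) If $M$ has no coloop, then $2h_r\ge h_{r-1}$.*

*Proof.* Fix an element $e$. Let $\mathcal B$ be the set of bases avoiding $e$, and let $\mathcal C$ be the set of dependent $r$-sets containing $e$. The members of $\mathcal C$ are circuits, because $M$ is paving. Exactly $\binom{n-1}{r-1}-|\mathcal C|$ bases contain $e$, so (2) gives

$$
h_r=|\mathcal B|-|\mathcal C|. \tag{3}
$$

For each $C\in\mathcal C$, the independent set $C-e$ extends to a basis $B$, and $B$ avoids $e$ because $C$ is dependent. Any such $B$ determines $C$, as the unique circuit in $B+e$. Hence $|\mathcal C|\le|\mathcal B|$, and so $0\le h_r\le|\mathcal B|$. The lower bound and (2) give (a). The upper bound, with $e$ chosen to be a coloop, gives (b).

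Now suppose that $M$ has no coloop. Then each $C-e$ extends to at least *two* bases. Indeed, if $(C-e)+y$ is one, then augmenting $C-e$ from a basis that avoids $y$ gives another. Hence $2|\mathcal C|\le|\mathcal B|$, and (3) gives $2h_r\ge|\mathcal B|$. Finally, $\mathcal B$ is the set of bases of $M\setminus e$, which is a paving matroid of rank $r$ on $n-1$ elements. Applying (a) to it gives

$$
2h_r\ \ge\ |\mathcal B|\ \ge\ \binom{n-2}{r-1}=m_{r-1}=h_{r-1}. \qquad\square
$$

**Lemma 2.** *Let $r,d\ge1$. Let $S$ be the set of monomials $x_1^{a_1}\cdots x_d^{a_d}$ of degree $r$ whose weight $a_1+2a_2+\dots+da_d$ is congruent to $1$ modulo $d$. Then every monomial of degree $r-1$ divides exactly one member of $S$, and $2|S|\le m_{r-1}+1$.*

*Proof.* If $u$ has degree $r-1$, its multiples of degree $r$ are $ux_1,\dots,ux_d$. Their weights are $d$ consecutive integers, so exactly one of them lies in $S$. Thus there are exactly $m_{r-1}$ pairs $(u,s)$ with $\deg u=r-1$, $s\in S$ and $u\mid s$.

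Each $s\in S$ occurs in at least two of these pairs, unless $s$ is a power $x_i^r$, in which case it occurs in one. At most one such power lies in $S$, because $ir\equiv1\pmod d$ has at most one solution $i\in\{1,\dots,d\}$. Hence $m_{r-1}\ge2|S|-1$. $\square$

**Proof of the Theorem.** Let $L$ be the set of all monomials of degree less than $r$ in $x_1,\dots,x_d$. This is a pure multicomplex, equal to $\{1\}$ when $d=0$. If $M$ has a coloop, then $L$ realizes the $h$-vector of $M$, by (2) and Lemma 1(b).

Otherwise $d\ge1$, and the two lemmas give

$$
2|S|\ \le\ h_{r-1}+1\ \le\ 2h_r+1 .
$$

Since $|S|$ and $h_r$ are integers, $|S|\le h_r$. Also $h_r\le m_r$ by (2), so we can enlarge $S$ to a set $T$ of exactly $h_r$ monomials of degree $r$. Then $L\cup T$ is a multicomplex with $h_k$ monomials of degree $k$ for every $k$. It is pure, because each member of $L$ divides a monomial of degree $r-1$, and hence divides a member of $S\subseteq T$. $\square$

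## 3. Two examples

These examples are not needed for the proof.

**The Fano matroid.** Here $r=3$, $d=4$ and $h=(1,4,10,13)$. Each point is avoided by $16$ bases and lies on $3$ lines, so (3) reads $13=16-3$. Lemma 2 gives

$$
S=\{x_1^2x_3,\ \ x_1x_2^2,\ \ x_1x_4^2,\ \ x_2x_3x_4,\ \ x_3^3\},
$$

and each of the ten quadratic monomials divides exactly one of these five. Adding any eight further cubic monomials gives the maximal members of a pure multicomplex realizing $h$.

**Both bounds are attained in every rank.** Let $r\ge1$ and $n=r+2$. Let $N$ be the loopless rank-two matroid on $n$ elements whose parallel classes are $\lfloor n/2\rfloor$ pairs and, if $n$ is odd, one singleton. Its hyperplanes have at most two elements, so the circuits of its dual $M$ have at least $r$ elements. Thus $M$ is a coloopless paving matroid of rank $r$, and (2) gives

$$
h_{r-1}=r,\qquad h_r=\binom n2-\Big\lfloor\frac n2\Big\rfloor-\binom{n-1}{2}=\Big\lceil\frac r2\Big\rceil .
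$$

A monomial of degree $r$ in two variables has at most two divisors of degree $r-1$, so $f(r,2)\ge\lceil r/2\rceil$. Therefore $f(r,2)=|S|=\lceil h_{r-1}/2\rceil=h_r$. For even $r$, these matroids are among the exceptional cases that the first proof in [5] has to identify and check separately.

## References

[1] J. I. Brown and C. J. Colbourn, Roots of the reliability polynomial, *SIAM J. Discrete Math.* 5 (1992), 571–585.

[2] L. E. Chávez-Lomelí, C. Merino, S. D. Noble and M. Ramírez-Ibáñez, Some inequalities for the Tutte polynomial, *European J. Combin.* 32 (2011), 422–433.

[3] J. A. De Loera, Y. Kemper and S. Klee, $h$-vectors of small matroid complexes, *Electron. J. Combin.* 19 (2012); arXiv:1106.2576.

[4] R. L. Graham and N. J. A. Sloane, Lower bounds for constant weight codes, *IEEE Trans. Inform. Theory* 26 (1980), 37–43.

[5] C. Merino, S. D. Noble, M. Ramírez-Ibáñez and R. Villarroel-Flores, On the structure of the $h$-vector of a paving matroid, *European J. Combin.* 33 (2012), 1787–1799; arXiv:1008.2031. Section numbers and descriptions refer to the arXiv version.

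[6] S. Oh, Relaxed coparking functions and Stanley's conjecture for matroid $h$-vectors, arXiv:2609.17446 (2026).

[7] J. Oxley, *Matroid Theory*, second edition, Oxford University Press, 2011.

[8] R. P. Stanley, Cohen–Macaulay complexes, in *Higher Combinatorics* (M. Aigner, ed.), Reidel, 1977, 51–62.
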